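\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{{\bf Intertwining operator algebras and genus-zero sewing:\\
a short proof of Huang's isomorphism theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

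\begin{document}
\maketitle

\begin{abstract}
Huang's theorem in \cite{H4} identifies intertwining operator algebras
with certain algebras over rational genus-zero modular functors. We give a
short proof directly from the axioms. Correlation functions are continued
analytically by an induction on convex tubes, and sewing with arbitrary
local coordinates is reduced to a single operator identity. No determinant
lines or cofiniteness conditions are used. Two conditions in the printed
statement must be corrected, as we show by examples. The proof also shows
that generalized meromorphicity follows from holomorphicity.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
\cite{H4}. That theorem is an isomorphism of categories between
intertwining operator algebras and canonically-generalized-meromorphic
algebras over rational genus-zero modular functors, both of central charge
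$c$. We treat all the intertwining operator algebras considered there, all
analytic local coordinates, and the whole range in which sewing is defined.

Modular functors are due to Segal \cite{S}. The operadic description of
vertex operator algebras was given in \cite{HL} and \cite{H3}, and
intertwining operator algebras were introduced in \cite{H2}. The proof in
\cite{H4} consists largely of changes to be made in the book \cite{H3}. It
therefore rests on the formal sewing identities and their convergence, on
determinant lines, and on the classification of one-dimensional modular
functors. It also needs the analytic continuation of products of any
number of intertwining operators. The proof of this is omitted in
\cite{H4}, and in Chen's later treatment \cite{C} it is an axiom. The
sewing theorems of Gui \cite{G1} and Moriwaki \cite{M} use cofiniteness
hypotheses, which are not available here. We know of no other proof of the
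theorem.

Read literally, the statement in the arXiv text of \cite{H4} is false in
two respects (Remark \ref{examples}). First, it requires correlation
functions to be finite sums of products of powers, which fails for the
Ising model. They have convergent expansions in real powers instead, as in
\cite{C}. (The revised version of \cite{H5} records the correction of a
mistake after a remark of Kazhdan about known correlation functions.)
Second, it requires the sewing maps on fibers to be bijective. They are
always surjective, but they are injective exactly when products of
intertwining operators are linearly independent. We prove the theorem for
all intertwining operator algebras with surjective sewing maps, and we
determine its restriction to bijective ones. From geometry to algebra we
assume less than \cite{H4} does. Some conventions left implicit there are
fixed in Remark \ref{conventions}.

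The proof has three steps.
\begin{enumerate}
\item By translation, a product of intertwining operators extends to the
convex tubes in which the points are ordered by a real linear function.
These tubes cover the configuration space. An induction reduces agreement
on their overlaps to the case of at most three points.
\item The sewing formula is an identity between a holomorphic function and
its Laurent series. It is therefore enough to check it as a formal series
in one parameter which turns the local coordinates on. This check takes
three lines, and the central factor appears as the integral of a
holomorphic function.
\item Conversely, one first-order sewing computation gives the Virasoro
relations, the connection and the commutator formula.
\end{enumerate}
Apart from elementary Lie theory and complex analysis, we use only the
uniformization of holomorphic families of spheres.

Several ingredients are known. Proving convergence by comparison with a
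holomorphic function on the sewn sphere is a method of \cite{H3}, where the
change of coordinate formula in Lemma \ref{hat} also originates; see
\cite{G2} for a later account. The cocycle in that lemma is a form of
Bott's \cite{B}. Time-ordered exponentials and this central extension are
studied for annuli in \cite{HT}. The third step follows Segal's
construction of the connection on a modular functor \cite{S}, and is a case
of Virasoro uniformization (see \cite{MP}). The use of a third operator in
Lemma \ref{comm} appears in \cite{H5}, and commutativity for two operators
is known (see \cite{C}). Our contributions are the induction in the first
step, the reduction in the second, and the resulting proof.

Section 1 defines the geometric category and contains the first-order
computation. Section 2 recalls intertwining operator algebras and continues
their correlation functions. Section 3 proves the sewing formula. The
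converse and the main theorem are in Section 4.

\section{Genus-zero modular functors and their algebras}

For a graded space $W=\coprod_{k\in\mathbb{R}}W_{(k)}$, let $W'$ be its
graded dual, $\overline W=\prod_k W_{(k)}$, $P_k$ the projection to
$W_{(k)}$, and $\dd=\sum_k kP_k$. Analytic statements about maps
$W^{\otimes n}\to\overline W$ refer to their matrix elements. The
{\it contraction} of two such maps at the $i$-th input is
$$F\circ_iF'=\sum_kF(\dots,P_kF'(\dots),\dots),$$
provided that the sum converges absolutely. Our convergence statements all
come from the following lemma.

\begin{lemma}\label{laurent}
Let $U$ be a connected complex manifold.

{\rm (a)} Let $F(s,\log q)$ be holomorphic on an open subset of $U\times\C$
which meets every $\{s\}\times\C$ in a left half-plane. Let $c_k$,
$k\in h+\Z$, be holomorphic on $U$. Suppose that the identity
$F=\sum_kc_k(s)q^k$, and each of its termwise derivatives in $s$, holds at
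one point $s_0$ for small $|q|$. Then it holds everywhere, with absolute
and locally uniform convergence.

{\rm (b)} Let $F(s,\log q_1,\dots,\log q_l)$ be holomorphic for $s\in U$
and $0<|q_j|<r_j$. Suppose that it is an iterated sum, absolutely
convergent at each stage, of terms $c_k(s)q_1^{k_1}\cdots q_l^{k_l}$ with
$k_j\in h_j+\Z$. Then the multiple series converges absolutely and locally
uniformly.
\end{lemma}
\pf
In (a), $q^{-h}F$ is invariant under $\log q\mapsto\log q+2\pi i$ to
infinite order along $s=s_0$, and hence everywhere. Its Laurent
coefficients are holomorphic on $U$ and have the same Taylor series at
$s_0$ as the $c_k$. In (b), $F\prod_jq_j^{-h_j}$ is single-valued.
Integrating over circles, starting with the variable of the outermost sum,
shows that the $c_k$ are its Laurent coefficients.
\epfv

We describe the partial operad $K$ of spheres with tubes by the inverses of
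the local coordinates. An element of $K(n)$ is a tuple
$$Q=(\phi_0;\phi_1,\dots,\phi_n),$$
taken up to adding one constant to all entries. Here $\phi_0(x)=x+O(1)$ is
a conformal germ at $\infty$, and $\phi_1,\dots,\phi_n$ are conformal germs
at $0$ whose values $z_i=\phi_i(0)\in\C$ are distinct. The punctures are
$\infty,z_1,\dots,z_n$, with local coordinates $1/\phi_0^{-1}$ and
$\phi_i^{-1}$. Let $X_n$ be the space of $n$ distinct ordered points of
$\C$, and put
$$Q(z)=(x;z_1+x,\dots,z_n+x)\quad(z\in X_n),\qquad D_q=(x;qx).$$
The identity of $K$ is $D_1$.

Let $Q\in K(m)$ and $Q'=(\psi_0;\psi_1,\dots,\psi_n)$. The sewing
$Q\circ_iQ'$ exists if, for some $r$, the germs $\phi_i$ and $\psi_0$
extend univalently to neighborhoods of $|x|\le r$ and $|x|\ge r$, with no
other punctures in the images. Uniformizing the sewn sphere gives conformal
maps $f$ and $g$, defined on the complements of these two discs, such that
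\begin{equation}\label{weld}
f\circ\phi_i=g\circ\psi_0\ \text{ near }|x|=r,\qquad f(x)=x+O(1/x).
\end{equation}
The germs of $Q\circ_iQ'$ are the $f\circ\phi_j$, $j\ne i$, and the
$g\circ\psi_l$, $l\ne0$. They do not depend on $r$.

A family of tuples with finitely many parameters is {\it holomorphic} if
its germs are jointly holomorphic in $x$ and the parameters. A holomorphic
family of Riemann spheres is locally trivial \cite{FG}, so $f$ and $g$
depend holomorphically on parameters. Open subsets of $K(n)$, and
holomorphic functions on them, are tested on such families. The derivative
of a holomorphic function along a curve depends only on the tangent vector,
and linearly, by the chain rule. Indeed, a curve $Q+tT+t^2N(t)$ lies in the
family $Q+tT+sN(t)$.

An algebra over a modular functor is canonical in the sense of \cite{H4}
when the fibers of the functor are the very spaces of operators by which
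they act. Composition is then contraction, and the definition can be
written out as follows.

\begin{defi}\label{canon}
{\rm A {\it canonical algebra over a rational genus-zero modular functor}
consists of:
\begin{itemize}
\item a finite set $\A$ of colors with an element $\epsilon$;
\item a graded space $W=\coprod_{\alpha\in\A}W^\alpha$ with
finite-dimensional weight spaces, the weights of $W^\alpha$ lying in
$h_\alpha+\mathbb{N}$ for some real $h_\alpha$;
\item for each $Q\in K(n)$, a finite-dimensional space
$\M_Q\subset\Hom(W^{\otimes n},\overline W)$ which is the direct sum of its
color components $\M^{\alpha_0}_{\alpha_1\cdots\alpha_n}|_Q$;
\item a nonzero vector $\one$ in the fiber over $(x)\in K(0)$.
\end{itemize}
The axioms are:
\begin{enumerate}
\item[(M1)] Each color component has holomorphic local frames. Permuting
punctures corresponds to permuting inputs.
\item[(M2)] If $Q\circ_iQ'$ exists, the contractions $F\circ_iF'$ with
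$F\in\M_Q$ and $F'\in\M_{Q'}$ exist and span $\M_{Q\circ_iQ'}$. This
composition is holomorphic and associative.
\item[(M3)] The ranks of $\M^\alpha$ and $\M^\alpha_\beta$ are
$\delta_{\alpha\epsilon}$ and $\delta_{\alpha\beta}$, and
$q^{\dd}\in\M_{D_q}$.
\item[(M4)] The ranks of the $\M^\gamma_{\alpha\beta}$ are the structure
constants of a commutative associative algebra with basis $\A$ and
identity $\epsilon$.
\end{enumerate}
The algebra is {\it strict} if the sewing maps
$$\bigoplus_\beta\M^{\alpha_0}_{\cdots\beta\cdots}|_Q\otimes
\M^\beta_{\cdots}|_{Q'}\longrightarrow\M_{Q\circ_iQ'}$$
are injective. A {\it morphism} $W\to\tilde W$ is a map of colors and a
compatible weight-preserving linear map $\eta$, with $\eta\one=\one$, such
that each $F\in\M_Q$ of given colors satisfies
$\eta F=\tilde F\eta^{\otimes n}$ for some $\tilde F\in\tilde\M_Q$ of the
corresponding colors.}
\end{defi}

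Axiom 6 of \cite{H4} asks for strictness. Strictness implies (M4), by the
two decompositions of $Q(z_1,z_2,0)$, permutation symmetry, and sewing with
$K(0)$.

We now construct Virasoro operators on a canonical algebra. For each color
choose homogeneous $w\in W^\alpha$ and $w'\in(W^\alpha)'$ with
$\langle w',w\rangle=1$. For $G\in K(1)$ near $D_1$, let $E(G)\in\M_G$ be
the element with $\langle w',E(G)w\rangle=1$ in every color. Let
$\xi=\sum\xi_mx^{m+1}$ be a meromorphic germ at $0$ or at $\infty$. Split
it into the part $\xi^+$ with nonnegative powers and the rest $\xi^-$, and
put
$$G_\xi(t)=(x-t\xi^-;x+t\xi^+),\qquad
L(\xi)=\frac{d}{dt}E(G_\xi(t))\Big|_{t=0}.$$
For $m\in\Z$ we write $L(m)$ for the operator attached to $x^{m+1}$. Then
$L(\xi)=\sum\xi_mL(m)$, as one sees by expanding the entire function
$s\mapsto L(\xi^+(sx)+\xi^-(x/s))$. Conjugating $G$ by $D_q$ conjugates
$E(G)$ by $q^{\dd}$, so $L(m)$ lowers weights by $m$. From now on a dot
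denotes $\partial/\partial t$.

\begin{lemma}\label{vary}
Let $F_t$ be a holomorphic section of $\M$ over a family
$Q_t=(\phi_0;\phi_1,\dots,\phi_n)$. Let $v$ be a rational function with
poles only at the punctures of $Q_0$. At $t=0$, put
$\xi_j=(\dot\phi_j+v\circ\phi_j)/\phi_j'$. Then
\begin{equation}\label{nabla}
\dot F+L(\xi_0)F-\sum_{i=1}^nF\circ_iL(\xi_i)\ \in\ \M_{Q_0}.
\end{equation}
\end{lemma}
\pf
Use a local frame. Modulo $\M_{Q_0}$, the derivative of a section through
$F=F_0$ depends only on the tangent vector of the underlying curve, and
linearly. The sections $F\circ_iE(G_{\xi_i}(t))$ and
$E(G_{-\xi_0}(t))\circ_1F$ have derivatives $F\circ_iL(\xi_i)$ and
$-L(\xi_0)F$. Termwise differentiation is justified by inserting $q^{\dd}$
and applying Lemma \ref{laurent}(b). It remains to show that the tangent
vectors of these $n+1$ curves add up to that of $Q_t$.

Define $u_j$ by $u_j\circ\phi_j=\phi_j'\xi_j$. For $i\ge1$, equation
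(\ref{weld}) reads $f\circ\phi_i=g\circ(x-t\xi_i^-)$, with $\phi_i$ fixed
and with $f=x$, $g=\phi_i$ at $t=0$. So the new germ $g\circ(x+t\xi_i^+)$
has derivative $(\dot f+u_i)\circ\phi_i$. This is regular at $0$, while
$\dot f$ is regular outside the disc and vanishes at $\infty$. Hence
$\dot f=-p_i$, where $p_i$ is the principal part of $v$ at $z_i$. The
$i$-th tangent vector is thus
$$\big((\delta_{ij}u_i-p_i)\circ\phi_j\big)_{0\le j\le n}.$$
For $i=0$, translate so that $\phi_0=x+O(1/x)$, and differentiate
$f\circ(x-t\xi_0^+)=g\circ\phi_0$. This gives the same formula, with
$p_0=-\dot g$ the polynomial part of $u_0$. Since $\sum_ip_i-v$ is constant,
the sum of the tangent vectors is $(\dot\phi_j)_j$ up to a translation.
\epfv

Let $u$ and $v$ be powers of $x$. Apply the lemma to $v$ and to the constant
family $(x;x+su)$ if $u(0)=0$, or $(x-su;x)$ otherwise. By (M3), the
expression (\ref{nabla}) for $F=E$ is a multiple of $E$ on each color.
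Differentiating at $s=0$ shows that
$$[L(v),L(u)]-L(v'u-vu')$$
is a scalar on each $W^\alpha$. By weights, the scalar in $[L(m),L(n)]$
vanishes unless $m+n=0$. Add to $L(0)$ the scalar on each color which makes
$[L(1),L(-1)]=2L(0)$; Lemma \ref{vary} remains true. The Jacobi identity
then gives, as usual,
\begin{equation}\label{vir}
[L(v),L(u)]=L(v'u-vu')+\frac{c_\alpha}{12}\res(v'''u)\quad
\text{on }W^\alpha
\end{equation}
for some $c_\alpha\in\C$. These operators no longer depend on $w$ and $w'$.
For $v=0$, formula (\ref{nabla}) defines a holomorphic connection $\nabla$
on $\M$.

Call a multivalued holomorphic function on $X_n$ {\it generalized rational}
if it is a finite sum of homogeneous functions and has the following
property. When any subset of the points collides, say $z_j=y+q\zeta_j$ for
$j\in J$, each branch is a finite sum of real powers of $q$ times functions
holomorphic at $q=0$. A {\it generalized-meromorphic} function on $K(n)$ is
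a polynomial in the Taylor coefficients of the $\phi_j$ and in real powers
of the $\phi_i'(0)$, with generalized rational coefficients.

\begin{defi}\label{gm}
{\rm A canonical algebra is {\it normalized} if $\dd=L(0)$. Its
{\it central charge} is $c_\epsilon$. A normalized algebra is
{\it canonically-generalized-meromorphic} if the matrix elements of its
local flat sections extend to generalized-meromorphic functions, whose
orders of singularity at $z_k=z_l$ are bounded in terms of the $k$-th and
$l$-th inputs alone.}
\end{defi}

\begin{rema}\label{conventions}
{\rm (i) In \cite{H4} the connection and the weights are defined by a
multiplicative trivialization over the dilations $D_q$. This is unique only
up to a factor $q^h$ on each color, and $\dd=L(0)$ fixes the choice.
Likewise $\one$ records the trivialization of $\M(0)$ used there.

(ii) The cocycle in (\ref{vir}) is that of the composition in $\M(1)$. In
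\cite{H4} the central charge is the $c$ for which $\M$ is a flat functor
tensored with the determinant power $\tilde K^c$. The cocycle of such a
product is the Virasoro cocycle of charge $c$, so the definitions agree.

(iii) An algebra over a partial operad must also preserve the span $V$ of
the homogeneous components of $\M(0)$. We never assume this, and we verify
it in Theorem \ref{forward}.

(iv) Associativity refers to two sewings which can be performed at once,
that is, with disjoint discs on the three given spheres. Some such proviso
is needed already for $K$. Let $\gamma$ map the unit disc conformally onto
a thin neighborhood of the segment from $0$ to $b=\frac12+2\pi i$, with
$\gamma(0)=0$ and $\gamma(a)=b$. Both bracketings of $(x;\log(1+x))$,
$(x;e^\gamma-1)$, $(x;x+a)$ exist, but their punctures are $b$ and
$\frac12$.}
\end{rema}

\section{Intertwining operator algebras and their correlation functions}

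We recall the definition from \cite{H2} and \cite{H4}, including the
standing assumption on weights made in \cite{H4}.

\begin{defi}
{\rm An {\it intertwining operator algebra of central charge $c$} consists
of $\A$, $\epsilon$ and $W$ as in Definition \ref{canon}, vectors
$\one,\omega\in W^\epsilon$, and spaces $\V^\gamma_{\alpha\beta}$ of linear
maps
$$W^\alpha\otimes W^\beta\to W^\gamma\{x\},\qquad
w_1\otimes w_2\mapsto\Y(w_1,x)w_2,$$
whose values are series with real exponents bounded below. The dimensions
of these spaces are the structure constants of a commutative associative
algebra with basis $\A$ and identity $\epsilon$. The axioms are:
\begin{enumerate}
\item[(I1)] $\V^\alpha_{\epsilon\alpha}$ is spanned by an element $Y$ with
integral exponents and $Y(\one,x)=\mathrm{id}$. For
$\Y\in\V^\alpha_{\alpha\epsilon}$, $\Y(w,x)\one$ is a power series whose
constant term is a fixed multiple of $w$.
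\item[(I2)] Products $\Y_1(w_1,z_1)\cdots\Y_n(w_n,z_n)$ converge absolutely
for $|z_1|>\dots>|z_n|>0$. Iterates $\Y'(\Y(w_1,z_1-z_2)w_2,z_2)$ converge
absolutely for $|z_2|>|z_1-z_2|>0$.
\item[(I3)] On $|z_1|>|z_2|>|z_1-z_2|>0$, each branch of a product of two
operators is a finite sum of branches of iterates, as a map
$W^{\otimes3}\to\overline W$.
\item[(I4)] The modes of $Y(\omega,x)=\sum L(m)x^{-m-2}$ satisfy the
Virasoro relations with central charge $c$. Also $L(0)=\dd$ and
$\frac{d}{dx}\Y(w,x)=\Y(L(-1)w,x)$.
\item[(I5)] There are linear maps
$\Omega:\V^\gamma_{\alpha\beta}\to\V^\gamma_{\beta\alpha}$ such that
$$\Y(w_1,x)w_2=e^{xL(-1)}\Omega(\Y)(w_2,e^{\pi i}x)w_1.$$
\end{enumerate}
A {\it morphism} is a map of colors and a compatible weight-preserving
linear map $\eta$, preserving $\one$ and $\omega$, such that each $\Y$
satisfies $\eta\Y=\tilde\Y(\eta\otimes\eta)$ for some $\tilde\Y$ of the
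corresponding colors.}
\end{defi}

Fix such an algebra. The series in (I2) converge locally uniformly, because
the modulus of each term is convex in the logarithms of the variables.
Differentiating (I5) gives
\begin{equation}\label{transl}
[L(-1),\Y(w,x)]=\frac{d}{dx}\Y(w,x).
\end{equation}
By (I5) and Taylor's theorem, for $0<|z_1-z_2|<|z_2|/2$ we have
\begin{equation}\label{swap}
\Y'(\Y(w_1,z_1-z_2)w_2,z_2)
=\Y'\big(\Omega(\Y)(w_2,e^{\pi i}(z_1-z_2))w_1,z_1\big).
\end{equation}
The space $\V^\alpha_{\alpha\epsilon}$ is spanned by $\Omega(Y)$, and
$\Omega(Y)(w,x)\one=e^{xL(-1)}w$. By (I1), $L(m)\one=0$ for $m\ge-1$, and
$L(-2)\one=\omega$.

A {\it chain} of length $n\ge0$ is an operator-valued function
$$C(z):\ w_1\otimes\dots\otimes w_n\mapsto
\Y_1(w_1,z_1)\cdots\Y_n(w_n,z_n)\one,\qquad\Y_n=\Omega(Y),$$
with matching colors. It converges for $|z_1|>\dots>|z_n|\ge0$. By
(\ref{transl}),
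\begin{equation}\label{slide}
e^{-aL(-1)}C(z_1+a,\dots,z_n+a)\quad\text{is locally independent of }a.
\end{equation}

\begin{lemma}\label{comm}
Let $u\in W^\epsilon$ and $Y(u,x)=\sum u_mx^{-m-1}$. Then
$$[u_m,\Y(w,z)]=\sum_{j\ge0}\binom{m}{j}z^{m-j}\Y(u_jw,z).$$
In particular, for every Laurent polynomial $v$,
\begin{equation}\label{ward}
[L(v),\Y(w,z)]=\Y\big(L(v(z+x))w,z\big).
\end{equation}
\end{lemma}
\pf
Fix $z>0$. Let $F_1(y)$, $F_2(y)$, $F_3(y)$ be the same matrix element of
$$Y(u,y)\Y(w,z),\qquad\Y(w,z)Y(u,y),\qquad\Y(Y(u,y-z)w,z).$$
They are holomorphic on $|y|>z$, on $0<|y|<z$ and on $0<|y-z|<z$,
respectively. By (I3), and by (\ref{swap}) in the case of $F_2$, each of
$F_1$ and $F_2$ agrees near $z$ with an iterate $\Y'(Y(u,y-z)w,z)$, where
$\Y'$ does not depend on the vectors. Taking $u=\one$ gives
$\Y'(w,z)=\Y(w,z)$. So both agree with $F_3$.

Now $F_1$ comes from a chain at $(y,z,0)$. Moving $a$ from $0$ to $-z/3$ in
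(\ref{slide}) extends it to $|y-z/3|>2z/3$. The three domains then cover
$\C\setminus\{0,z\}$, have connected pairwise intersections, and have a
common point. So the three functions glue, and the formula is the residue
theorem for $y^m$ times the glued function.
\epfv

An absolutely convergent series in real powers determines its coefficients.
Hence (\ref{ward}) with $v=x$ shows that, for homogeneous vectors,
$\langle w',\Y(w_1,x)w_2\rangle$ is a multiple of
$x^{\wt w'-\wt w_1-\wt w_2}$. It follows that the branches of a chain
differ by constant factors, and that
\begin{equation}\label{dil}
q^{L(0)}C(z)=C(qz)\,(q^{L(0)})^{\otimes n}.
\end{equation}

For $|\theta|=1$ and $\sigma\in S_n$, consider the convex tube
$$T(\theta,\sigma)=\{z\in\C^n\mid\re(z_{\sigma1}/\theta)>\dots>
\re(z_{\sigma n}/\theta)\}.$$
These tubes cover $X_n$. On compact subsets of $T(\theta,\sigma)$ we have
$|z_{\sigma1}+p\theta|>\dots>|z_{\sigma n}+p\theta|$ for all large $p>0$.
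So (\ref{slide}), with $a=p\theta$, turns a chain with its points and inputs
in the order $\sigma$ into a holomorphic function on the whole tube. Let
$B(\theta,\sigma)$ be the span of these functions. Its dimension is finite
and depends only on $n$. Near a point where all $z_j/\theta$ are real, we
may slide $a$ from $p\theta$ as far as $-z_{\sigma n}$.

\begin{theo}\label{system}
The spaces $B(\theta,\sigma)$ agree on the overlaps of the tubes. Hence the
chains of length $n$ continue analytically along every path in $X_n$, and
span a local system $\B_n$ of finite rank which is invariant under
permutations.
\end{theo}
\pf
We use induction on $n$; the cases $n\le1$ are trivial. An overlap is
convex, so it is enough to compare germs at one point. Choose a point $z$
such that no two of the segments $[z_i,z_j]$ are parallel, and rotate
$\theta$. While the order stays the same, so do the germs, by
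(\ref{slide}). The order changes by one adjacent transposition at a time.
After relabeling, we must therefore compare $B=B(\theta,\mathrm{id})$ and
$B'=B(\theta',(i\ i{+}1))$, with $\theta'$ close to $\theta$. We may do so
anywhere in their overlap.

{\it Case 1: $i\ge2$.} Keep $\bar z=(z_2,\dots,z_n)$ in a small open set,
and let $z_1$ tend to infinity in a narrow sector around $\theta$. One
large $a=p\theta$ works for all such $z_1$. So $B$ is spanned by the series
$$e^{-aL(-1)}\Y_1(w_1,z_1+a)\,e^{aL(-1)}\Psi(\bar z),\qquad
\Psi\in\B_{n-1},$$
in descending powers of $z_1+a$. Re-expanding in descending powers of $z_1$
gives $\Y_1(w_1,z_1)\Psi(\bar z)$, by (\ref{transl}). The same description
holds for $B'$, and by induction the functions $\Psi$ are the same.

{\it Case 2: $n=2$.} The space $B$ is spanned by the functions
$e^{z_2L(-1)}\Y(w_1,z_1-z_2)w_2$. So (I5) gives $B\subset B'$, and the
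dimensions are equal.

{\it Case 3: $i=1$ and $n=3$.} On $0<|z_1-z_2|<|z_2-z_3|$, let
$\mathcal{I}$ be the local system spanned by the iterates
$$e^{z_3L(-1)}\Y'(\Y(w_1,z_1-z_2)w_2,z_2-z_3)w_3.$$
This region meets $T(\theta,\mathrm{id})$ in a connected set, on which
$B\subset\mathcal{I}$ by (I3). Applying (I5) to $\Y'$ turns the iterates
into translated chains in the order $(3,1,2)$. So the rank of $\mathcal{I}$
is at most $\dim B$, and $B=\mathcal{I}$. Likewise $B'$ is spanned by the
iterates with $1$ and $2$ exchanged. Moving $z_1$ and $z_2$ towards their
midpoint keeps us in the overlap, and there (\ref{swap}) gives $B=B'$.

{\it Case 4: $i=1$ and $n\ge4$.} Consider the set of $z\in X_n$ with
$\re(z_1/\theta)>\re(z_j/\theta)$ for all $j>1$. At each of its points, the
spaces given by directions near $\theta$ agree, by Case 1. So $B$ extends
to a local system on this set. Let $\Phi\in B$ come from a chain
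$(\Y_1,\dots,\Y_n)$. Let $\Theta(y)$ and $\Psi(\zeta)$ be the functions
given by the chains $(\Y_1,\Y_2,\Omega(Y))$ and $(\Y_3,\dots,\Y_n)$ on their
tubes of direction $\theta$. We claim that
\begin{equation}\label{cluster}
\Phi(y_1,y_2,y_3+q\zeta_3,\dots,y_3+q\zeta_n)=\Theta(y)\circ_3\Psi(q\zeta).
\end{equation}
By the extension just made, the left side is holomorphic in
$(y,\zeta,\log q)$ on the simply connected domain
$|q|\max_j|\zeta_j|<\re((y_2-y_3)/\theta)$. By (\ref{dil}), the right side
is a series in $q$ with holomorphic coefficients. Near a point where
$y/\theta$ and $\zeta/\theta$ are real and positive, (\ref{cluster}) is the
definition of the chain, with $a=-y_3$. Lemma \ref{laurent}(a) proves the
claim.

The same formula holds for $B'$. Take $y$ and $\zeta$ in the overlaps of
their tubes for $\theta$ and $\theta'$, and take $q>0$ small. By induction,
the spaces of functions $\Theta$ and $\Psi$ are the same for $B$ and $B'$.
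So $B=B'$.
\epfv

By continuation, every local section $\Phi$ of $\B_n$ satisfies
(\ref{slide}), (\ref{dil}) and $\partial\Phi/\partial z_i=\Phi\circ_iL(-1)$.
The last identity shows that $\Phi$ is determined by its value at one
point.

\section{Modular functors from intertwining operator algebras}

We continue with the algebra $W$ of Section 2. For a family $h$ of
conformal maps depending on $t$, put $v_h=\dot h\circ h^{-1}$ and
$h_*u=(h'u)\circ h^{-1}$. Let $Sh$ be the Schwarzian derivative of $h$.

The $L(m)$ with $m\ge0$ preserve the finite-dimensional subspaces of $W$ of
bounded weight. So they integrate to a representation $R$ of the group of
conformal germs $\rho$ fixing $0$, with a choice of $\log\rho'(0)$.
Similarly, the $L(m)$ with $m<0$ integrate to a representation $R_\infty$
on $\overline W$ of the group of germs $x+O(1)$ at $\infty$. Along a family
$h$, both satisfy
\begin{equation}\label{ode}
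\partial_t\hat h=L(v_h)\hat h,
\end{equation}
where $\hat h$ stands for $R(h)$ or $R_\infty(h)$.

For $h$ in the group $x+t\,\C[x,x^{-1}][[t]]$ we {\it define}
$\hat h\in1+t\,(\mathrm{End}\,W)[[t]]$ by (\ref{ode}). When $h$ is the
Taylor series of a family of one of the two kinds above, $\hat h$ is the
Taylor series of $R(h)$ or $R_\infty(h)$. For a conformal germ $\phi$ at $0$
with $\phi(0)=z\ne0$, put
$$\Y[\phi](w)=\Y(R(\phi-z)w,z).$$

\begin{lemma}\label{hat}
For $h,k\in x+t\,\C[x,x^{-1}][[t]]$, the following identities of formal
series in $t$ hold:
\begin{align}
\hat h\,\Y[\phi](w)&=\Y[h\circ\phi](w)\,\hat h,\label{conj}\\
\hat h\hat k&=\exp\Big(\frac{c}{12}\int_0^t\res(v_k\,Sh)\,dt\Big)\,
\widehat{h\circ k}.\label{bott}
\end{align}
\end{lemma}
\pf
Write $v=v_h$. We first show that
\begin{equation}\label{ad}
\hat hL(u)\hat h^{-1}=L(h_*u)+\frac{c}{12}\res(u\,Sh).
\end{equation}
The chain rule gives $\partial_t(h_*u)=v'\,h_*u-v\,(h_*u)'$ and
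$\partial_tSh=(v'''\circ h)(h')^2$. Hence
$\partial_t\res(u\,Sh)=\res(v'''\,h_*u)$. By the Virasoro relations, both
sides of (\ref{ad}) solve $\dot X=[L(v),X]$ with $X(0)=L(u)$, so they are
equal. Since $v_{h\circ k}=v_h+h_*v_k$, it follows that both sides of
(\ref{bott}) solve the same differential equation. This proves
(\ref{bott}).

The proof of (\ref{ad}), applied along a path of germs $\rho$, also gives
$R(\rho)L(u)=L(\rho_*u)R(\rho)$ for $u$ holomorphic at $0$. So (\ref{ward})
and the derivative property in (I4) take the form
\begin{align*}
[L(v),\Y[\phi](w)]&=\Y[\phi]\big(L((v\circ\phi)/\phi')w\big),\\
\partial_t\Y[\phi](w)&=\Y[\phi]\big(L(\dot\phi/\phi')w\big).
\end{align*}
For the family $h\circ\phi$ the two right sides coincide. Therefore
$\hat h^{-1}\Y[h\circ\phi](w)\hat h$ is constant in $t$, which is
(\ref{conj}).
\epfv

For a local section $\Phi$ of $\B_n$ and $Q\in K(n)$, define
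\begin{equation}\label{dress}
\Phi[Q]=R_\infty(\phi_0)^{-1}\,\Phi(z)\,
\big(R(\phi_1-z_1)\otimes\dots\otimes R(\phi_n-z_n)\big).
\end{equation}
By (\ref{slide}) this is invariant under translation of the tuple. Let
$\M^W_Q$ be the space of all these operators. The map $\Phi\mapsto\Phi[Q]$
is injective, and changing the logarithms multiplies each color component
by a constant. So $\M^W$ satisfies (M1). By (\ref{dil}),
\begin{equation}\label{scale}
q^{L(0)}\Phi[Q]=\Phi[D_q\circ_1Q],\qquad
\Phi[Q]\circ_iq^{L(0)}=\Phi[Q\circ_iD_q].
\end{equation}

Suppose that $Q\circ_iQ'$ exists, with $Q\in K(m)$ and $Q'\in K(n)$. By
permuting, translating, and moving a dilation from $Q$ to $Q'$ with
(\ref{scale}), we may assume that $i=m$ and $\phi_m=x+O(x^2)$. Let $\Phi$
and $\Psi$ be continuations of chains $(\Y_1,\dots,\Y_{m-1},\Omega(Y))$ and
$(\Y'_1,\dots,\Y'_n)$ whose colors match at the sewn punctures. Their
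{\it concatenation} $\Xi$ is the chain
$(\Y_1,\dots,\Y_{m-1},\Y'_1,\dots,\Y'_n)$.

\begin{propo}\label{sew}
The contraction $\Phi[Q]\circ_m\Psi[Q']$ converges absolutely, and
\begin{equation}\label{sewing}
\Phi[Q]\circ_m\Psi[Q']=e^{c\Gamma}\,\Xi[Q\circ_mQ'].
\end{equation}
Here $\Gamma$ is a holomorphic function of $\phi_m$ and $\psi_0$ alone, and
$\Xi$ is continued along a path which does not depend on the chains.
\end{propo}
\pf
{\it A family of sewings.} Let $y$ range over the universal cover of the
space of positions of the finite punctures of $Q$ and $Q'$, with $z_m=0$.
Define $Q_{y,t}$ and $Q'_{y,t}$ by translating the germs to these positions,
and by replacing $\phi_m$ with $\phi_m(tx)/t$ and $\psi_0$ with
$t\psi_0(x/t)$. In the sewing $Q_{y,t}\circ_m(D_q\circ_1Q'_{y,t})$, the two
germs which are glued are
$$\phi(x)=\phi_m(tx)/t,\qquad\psi(x)=qt\,\psi_0(x/(qt)).$$
Both equal $x$ at $t=0$. For some $\delta>0$ and all $|t|,|q|<1+\delta$, they
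are univalent on $|x|\le r$ and $|x|\ge r$ respectively. So the solution
$f,g$ of (\ref{weld}) is holomorphic in $(t,q)$ in this whole range, and so
is
\begin{equation}\label{gamma}
\Gamma(t,q)=\frac1{24\pi i}\int_0^t\oint_{|x|=r}
\Big(\dot\phi\,\phi'\,(Sf)\circ\phi-\dot\psi\,\psi'\,(Sg)\circ\psi\Big)
\,dx\,dt.
\end{equation}
We shall prove that
\begin{equation}\label{family}
\sum_kq^k\,\Phi[Q_{y,t}]\circ_mP_k\Psi[Q'_{y,t}]
=e^{c\Gamma(t,q)}\,\Xi[Q_{y,t}\circ_m(D_q\circ_1Q'_{y,t})]
\end{equation}
on the set of $(y,t,\log q)$ in this range for which the sewing exists. The
case $t=q=1$ is (\ref{sewing}).

This set is open, and its fibers over $(y,t)$ are left half-planes. It is
therefore simply connected, and by Theorem \ref{system} the right side
continues to a holomorphic function on it. We start the continuation at
$t=0$, with $q$ small and $y$ in the region where $\Phi$ and $\Psi$ are the
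given chains. By Lemma \ref{laurent}(a), it is enough to prove
(\ref{family}) for such $y$ and $q$ as a formal series in $t$, with locally
uniform convergence in $y$.

{\it The formal identity.} The Taylor coefficients of $\phi$ and $\psi$ in
$t$ are Laurent polynomials in $x$. So are the coefficients $f_j$ and $g_j$
of $f$ and $g$. Indeed, (\ref{weld}) and induction show that $f_j-g_j$ is a
Laurent polynomial for $j\ge1$, while $f_j$ has only negative powers and
$g_j$ only nonnegative ones. In particular $\hat f=R_\infty(f)$ and
$\hat g\one=\one$.

Since $f\circ\phi=g\circ\psi$, formula (\ref{bott}) gives
$\hat f\hat\phi=e^{c\Gamma}\hat g\hat\psi$. Write $\phi_j$ and $\psi_l$ for
the other germs of $Q_{y,t}$ and $D_q\circ_1Q'_{y,t}$, and omit the inputs.
By (\ref{scale}) and (\ref{conj}), the left side of (\ref{family}) is
\begin{align*}
&R_\infty(\phi_0)^{-1}\prod_{j<m}\Y_j[\phi_j]\ \hat\phi\,\hat\psi^{-1}
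\prod_l\Y'_l[\psi_l]\,\one\\
&\quad=e^{c\Gamma}R_\infty(\phi_0)^{-1}\prod_{j<m}\Y_j[\phi_j]\
\hat f^{-1}\hat g\prod_l\Y'_l[\psi_l]\,\one\\
&\quad=e^{c\Gamma}R_\infty(f\circ\phi_0)^{-1}\prod_{j<m}\Y_j[f\circ\phi_j]
\prod_l\Y'_l[g\circ\psi_l]\,\one,
\end{align*}
which is the right side. In each line, the coefficient of a power of $t$ is
a finite sum of radially ordered products with finitely many $L(k)$
inserted. By (\ref{ward}) and (I2) these converge absolutely and locally
uniformly, which justifies the computation.

Finally, (\ref{gamma}) is holomorphic in any further parameters on which
$Q$ and $Q'$ depend, and the branch of $\Xi$ varies continuously with them.
\epfv

Call $W$ {\it nondegenerate} if, for every $n$, the chains formed from bases
of the spaces $\V^\gamma_{\alpha\beta}$ are linearly independent.

\begin{theo}\label{forward}
The pair $(W,\M^W)$ is a canonically-generalized-meromorphic algebra of
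central charge $c$, and its operators $L(m)$ are the modes of $\omega$. It
is strict if and only if $W$ is nondegenerate.
\end{theo}
\pf
Axioms (M1), (M3) and (M4) hold by construction. By Proposition \ref{sew},
contractions exist and are holomorphic. They span, because every chain is a
concatenation. If $W$ is nondegenerate, concatenation takes a basis to a
basis. Conversely, its injectivity for $m=2$ gives nondegeneracy by
induction on the length.

For associativity, insert $D_{q_1}$ and $D_{q_2}$ in two sewings with
disjoint discs. Both bracketings exist and are holomorphic for
$0<|q_j|<1+\delta$. They are the two iterated sums of one double series, so
they agree by Lemma \ref{laurent}(b).

Differentiating (\ref{dress}) for $n=1$ shows that the operators of
Section 1 are the given $L(m)$. For general $n$ it shows that the sections
(\ref{dress}) are flat. Their matrix elements are combinations of those of
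$\Phi(z)$, with coefficients polynomial in the Taylor coefficients of the
germs and in real powers of the $\phi_i'(0)$. The matrix elements of
$\Phi(z)$ are sums of homogeneous functions by (\ref{dil}). When
$z_j=y+q\zeta_j$ for $j\in J$, formula (\ref{sewing}) with standard
coordinates writes $\Phi$ as a finite sum of series
$\Theta\circ_i\Psi(q\zeta)$. The exponents of $q$ in each lie in
$h_\beta-\sum_{j\in J}\wt w_j+\mathbb{N}$ for some $\beta$. This gives
generalized rationality. It also gives the bound on orders, since $R$ does
not raise weights.

The space $V$ of Remark \ref{conventions}(iii) is the Virasoro submodule
generated by $\one$. We have $Y(V,x)V\subset V((x))$, by (\ref{ward}) and
$Y(u,x)\one=e^{xL(-1)}u$. So the operators (\ref{dress}) map $V^{\otimes n}$
to $\overline V$.
\epfv

\section{The isomorphism theorem}

Let $(W,\M)$ be a normalized canonical algebra of central charge $c$. No
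meromorphicity is assumed. Put $\omega=L(-2)\one$, and let
$\V^\gamma_{\alpha\beta}$ consist of the series
$$\Y(w_1,x)w_2=x^{\dd}F(x^{-\dd}w_1\otimes x^{-\dd}w_2),\qquad
F\in\M^\gamma_{\alpha\beta}|_{Q(1,0)}.$$
Their exponents are bounded below. Sewing with dilations shows that their
values at $x=z$ form the fiber over $Q(z,0)$.

\begin{theo}\label{back}
These data form an intertwining operator algebra of central charge $c$.
\end{theo}
\pf
{\it The commutator formula.} By Lemma \ref{vary}, the operators
$$\rho_mF=L(m)F-F\circ_1L((z+x)^{m+1})-F\circ_2L(m)$$
preserve the fiber of $\M^\gamma_{\alpha\beta}$ over $Q(z,0)$. They form a
finite-dimensional representation of the Virasoro algebra, of central
charge $c_\gamma-c_\beta$. Since $[\rho_0,\rho_m]=-m\rho_m$, we have
$\rho_m=0$ for large $|m|$. These modes generate the Virasoro algebra, so
the representation is zero. This proves (\ref{ward}), whose case $v=x$ is
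the derivative property. As $\M^\alpha_{\alpha\epsilon}\ne0$, it also gives
$c_\alpha=c$.

{\it The vacuum.} By Lemma \ref{vary}, the line $\C\one$ is invariant under
the Lie algebra spanned by the $L(m)$ with $m\ge-1$. This algebra is
perfect, so it annihilates $\one$. Thus $\one$ has weight $0$, and
$W^\epsilon$ has integral weights. Sewing $(x)\in K(0)$ into the first
puncture of $Q(1,0)$ gives $D_1$. By (M2)--(M4), this provides the element
$Y$ of (I1).

The flat section through the identity over the curve $Q(z)\in K(1)$
satisfies $dF/dz=FL(-1)$, so it is $e^{zL(-1)}$. Sewing $(x)$ into the
second puncture of $Q(1,0)$ gives $Q(1)$. Hence $\Y(w,x)\one$ is a fixed
multiple of $e^{xL(-1)}w$. This proves (I1).

{\it Skew-symmetry.} We have $Q(1,0)=Q(1)\circ_1Q(0,-1)$, and $Q(0,-1)$ is
a permutation of $Q(-1,0)$. This gives (I5) at $x=1$, and conjugation by
$x^{\dd}$ gives it in general.

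{\it The Virasoro element.} By (I5) and (\ref{ward}) with $v=x^{-1}$,
\begin{align*}
Y(\omega,z)w&=e^{zL(-1)}\Omega(Y)(w,-z)L(-2)\one\\
&=e^{zL(-1)}L(-2)e^{-zL(-1)}w+\sum_{m\ge-1}z^{-m-2}L(m)w\\
&=\sum_{m\in\Z}z^{-m-2}L(m)w.
\end{align*}
This completes (I4).

{\it Convergence and associativity.} The sewings
$$Q(z_1,0)\circ_2\big(Q(z_2,0)\circ_2(\cdots)\big),\qquad
Q(z_2,0)\circ_1Q(z_1-z_2,0)$$
exist in the regions named in (I2). Inserting dilations and applying Lemma
\ref{laurent}(b) gives (I2). By (M2), products and iterates both span the
fiber over $Q(z_1,z_2,0)$. So a given product equals a sum of iterates at
one point of the common region. On both sides, $\partial/\partial z_i$ acts
by inserting $L(-1)$ in the $i$-th input, by (I4) and (\ref{transl}). The
two sides thus have the same Taylor series, which proves (I3).
\epfv

We can now prove the main result.

\begin{theo}\label{main}
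For every $c\in\C$, the assignment $W\mapsto(W,\M^W)$ is an isomorphism
from the category of intertwining operator algebras of central charge $c$
to the category of canonically-generalized-meromorphic algebras over
rational genus-zero modular functors of central charge $c$. Every
normalized canonical algebra of central charge $c$ belongs to the latter
category. The strict algebras correspond exactly to the nondegenerate
intertwining operator algebras.
\end{theo}
\pf
Start with an intertwining operator algebra. The fiber of $\M^W$ over
$Q(1,0)$ consists of the operators $\Y(\cdot,1)$, and $\omega=L(-2)\one$. So
Theorem \ref{back} returns the original algebra.

Start instead with a normalized canonical algebra $(W,\M)$. The bundles
$\M$ and $\M^W$ have the same fiber over $Q(z)$ for $z_1>\dots>z_n=0$,
because both fibers are spanned by chains. They also have the same
operators $L(m)$, and hence the same equation $\nabla F=0$. Along a
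holomorphic disc, this equation determines the Taylor series of every
matrix element from the initial value of $F$. So equality of fibers
propagates along such discs. The rescalings $z_i+(\phi_i(tx)-z_i)/t$ and
$t\psi_0(x/t)$ join any tuple to one with affine germs, and these form a
connected finite-dimensional manifold. Thus $\M=\M^W$. The last two
assertions now follow from Theorem \ref{forward}.

A morphism of intertwining operator algebras commutes with the $L(m)$ and
intertwines chains with chains. By continuation it intertwines the
operators (\ref{dress}). Conversely, a morphism of canonical algebras
intertwines the $\Y$, by restriction to $Q(1,0)$. It preserves $\omega$,
because the fiber over $(x-x^{-1})\in K(0)$ is spanned by a vector of the
form $\one+\omega+(\text{higher weights})$. So the two categories have the
same morphisms.
\epfv

\begin{rema}
{\rm If the $W^\alpha$ are inequivalent irreducible $W^\epsilon$-modules,
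then $W$ is nondegenerate, and so Axiom 6 of \cite{H4} holds as printed. To
see this, fix $\alpha$ and $\gamma$, and let
$\Y_j\in\V^\gamma_{\alpha\beta_j}$ run through bases. The tuples
$(u_j)\in\bigoplus_jW^{\beta_j}$ with $\sum_j\Y_j(w,x)u_j=0$ for all $w$
form a submodule, by Lemma \ref{comm}. By Schur's lemma, an irreducible
submodule of it would consist of tuples $(c_ju)$ with fixed scalars $c_j$,
contradicting the independence of the $\Y_j$. So the submodule is zero, and
induction on the length of the chains applies.}
\end{rema}

\begin{rema}\label{examples}
{\rm Both corrections to the statement in \cite{H4} are necessary.

(i) The Ising model gives an intertwining operator algebra (\cite{H1},
\cite{H2}). Its four-spin functions are
$$(z(1-z))^{-1/8}\sqrt{1\pm\sqrt{1-z}}$$
(see \cite{BPZ}). Their monodromies about $0$ and $1$ do not commute. So
they are not finite sums of products of powers of $z$ and $1-z$.

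(ii) Take $\A=\{\epsilon,\tau\}$ with $\tau^2=\epsilon+\tau$. Let
$W^\epsilon=W^\tau=\C$ in weight $0$, and let $\one=1$ and $\omega=0$. Let
each nonzero $\V^\gamma_{\alpha\beta}$ be spanned by multiplication. All the
axioms hold, with $c=0$. Since $\tau^3=\epsilon+2\tau$, strictness would
force $\M^\tau_{\tau\tau\tau}$ to have rank $2$. But
$\Hom((W^\tau)^{\otimes3},W^\tau)$ has dimension $1$.

If both printed conditions are kept, Theorem \ref{main} identifies the
resulting category as well. It is that of the nondegenerate intertwining
operator algebras whose correlation functions are finite sums of products
of powers.}
\end{rema}

\end{document}
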